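\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}

\title{An elementary proof of the large-time convergence for superquadratic
viscous Hamilton-Jacobi Equations in $\mathbb{R}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Barles, Quaas and Rodr\'iguez: if $m>2$, the
bounded from below solutions of $u_t-\Delta u+|Du|^m=f(x)$ in $\RN$ approach
$\lambda^*t+\phi(x)+\hat c$ as $t\to+\infty$, where $(\lambda^*,\phi)$ solves the ergodic
problem, whatever the growth of the initial data. The proof consists in comparing $u$ with
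a few explicit functions and needs nothing beyond the definition of a viscosity solution.
It also shows that the growth condition originally imposed on $f$ can be replaced by
coercivity.
\end{abstract}

\section{Introduction and main results}

This article deals with the behavior, as $t\to+\infty$, of the solutions of
\begin{align}
u_t-\Delta u+|Du|^m=f(x) &\quad\textrm{in }\RN\times(0,+\infty),\label{vhj}\\
u(x,0)=u_0(x) &\quad\textrm{in }\RN,\label{data}
\end{align}
where $m>2$ and the continuous functions $f$ and $u_0$ are bounded from below but may grow
arbitrarily fast. One expects this behavior to be described by a solution $(\lambda,\phi)$
of the \emph{ergodic problem}
\begin{equation}\label{erg}
\lambda-\Delta\phi+|D\phi|^m=f(x)\quad\textrm{in }\RN .
\end{equation}

Results of this kind were obtained in \cite{BS} for periodic data and in \cite{T,BPT} for
bounded domains. In the whole space, Ichihara \cite{I} treated data with polynomial growth
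by methods from stochastic control. Barles and Meireles \cite{BM} then studied \eqref{erg}
for $m\geq2$ and any locally Lipschitz $f$ which is \emph{coercive}, i.e., such that
$f(x)\to+\infty$ as $|x|\to+\infty$.

The closest work to ours is that of Barles, Quaas and Rodr\'iguez \cite{BQR}. Their main
result, \cite[Theorem 2]{BQR}, gives the convergence for every continuous $u_0$ bounded
from below, provided the locally Lipschitz function $f$ satisfies
\begin{equation}\label{H1}\tag{H1}
f_0^{-1}\varphi(|x|)-f_0\leq f(x)\leq f_0(\varphi(|x|)+1),\qquad
\varphi(r)\geq\varphi_0^{-1}r^\alpha,
\end{equation}
for some increasing function $\varphi$ and some $\alpha,\varphi_0,f_0>0$. The range
$1<m\leq2$ was considered afterwards by Quaas and Rodr\'iguez-Paredes \cite{QR}, for
coercive $f$ and under a condition on $Df$.

Let us recall how the proof in \cite{BQR} goes. Barriers of the form $t+\xi(\phi-t)$ and
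$\phi+\chi(\phi-t)$, corrected by functions of $t$, first give bounds on $u-\lambda t$. The
profiles $\xi$ and $\chi$ are obtained from non-Lipschitz ODEs, and the errors they produce
are absorbed by combining \eqref{H1} with a growth estimate for $\phi$, which rests on a
H\"older estimate. Next, gradient bounds, compactness, and the elliptic and parabolic
Strong Maximum Principles yield the convergence along a sequence of times. A second use of
the barriers gives the full convergence. Throughout, the barriers are applied by means of
a comparison theorem for unbounded viscosity solutions. We keep the general plan of
\cite{BQR} and the general form of its barriers, but none of these tools will be needed.

\subsection{Main Results}

By a \emph{solution} of \eqref{vhj}-\eqref{data} we mean a viscosity solution
$u\in C(\RN\times[0,+\infty))$ which is bounded from below in $\RN\times[0,T]$ for every
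$T>0$.

\begin{theorem}\label{main}
Let $m>2$ and let $f\in C(\RN)$ be coercive. Let $(\lambda,\phi)\in\R\times C^2(\RN)$ solve
\eqref{erg}, with $\phi$ bounded from below. If $u_0\in C(\RN)$ is bounded from below and
$u$ is a solution of \eqref{vhj}-\eqref{data}, then there is $\hat c\in\R$ such that
\[
u(x,t)-\lambda t\to\phi(x)+\hat c\quad\textrm{locally uniformly in }\RN
\textrm{ as }t\to+\infty .
\]
\end{theorem}

Since \eqref{H1} implies coercivity, this contains \cite[Theorem 2]{BQR}. Indeed, the
objects in that statement are the following. For coercive
$f\in W^{1,\infty}_{loc}(\RN)$, the pair $(\lambda^*,\phi)$ is the solution of \eqref{erg}
with $\phi\in C^2(\RN)$ bounded from below: it exists, it is unique up to adding a constant
to $\phi$, and $\lambda^*$ is the maximal ergodic constant
\cite[Theorems 2.6 and 3.1, Section 4]{BM}. The function $u$ is the continuous solution
constructed in \cite[Theorem 1]{BQR}, which satisfies $u\geq\inf u_0+t\inf f$. These facts
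only identify the objects of the statement, and the proof of Theorem~\ref{main} does not
use them.

The proof has two ingredients. The first one is the pair of barriers
\begin{equation}\label{UV}
U(x,t)=-\log\big(e^{-\phi(x)}+e^{-t}\big),\qquad
V(x,t)=-\log\big(e^{-\phi(x)}-e^{-t}\big).
\end{equation}
They are suggested by the Hopf-Cole transformation, which is used in \cite{BM,BQR} to prove
comparison results. Unlike the barriers of \cite{BQR}, they do not coincide with $\phi$
where $\phi\leq t$. In exchange, a single computation shows that they are a subsolution and
a supersolution of the equation for $u-\lambda t$ outside a fixed compact set, and that the
error on this set is $O(e^{-t})$. For this reason no growth rate of $f$ or $\phi$ is
involved.

The second ingredient is a quantitative form of the Strong Maximum Principle,
Lemma~\ref{spread}, which takes the place of all the regularity and compactness arguments.
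It combines two known ideas. One is that, for $m>2$, the value of a subsolution at a single
point controls its later values nearby; Cardaliaguet and Silvestre \cite[Section 4]{CS}
showed this with an explicit supersolution, of which we use a quadratic variant. The other
is the classical barrier on an expanding domain from the Krylov-Safonov theory
\cite{KS,IS}.

\subsection{Notation}

We denote by $B_r(y)$ the open ball of center $y$ and radius $r$, and $B_r=B_r(0)$. The
hypotheses of Theorem~\ref{main} are in force from now on, and we set
\[
g=f-\lambda,\qquad v=u-\lambda t,\qquad w=v-\phi,\qquad
P[\Psi]=\Psi_t-\Delta\Psi+|D\Psi|^m-g .
\]
Thus $P[\phi]=0$, and the goal is to show that $w$ converges to a constant. That $u$ is a
viscosity solution means the following: if $\Psi$ is of class $C^2$ near a point with
$t>0$, then $P[\Psi]\leq0$ at this point if it is a local maximum of $v-\Psi$, and
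$P[\Psi]\geq0$ if it is a local minimum.

\subsection{Organization of the article}

Section~\ref{sec_comp} explains how to compare $v$ with smooth functions. The barriers
\eqref{UV} are studied in Section~\ref{sec_sub}, and Theorem~\ref{main} is proved in
Section~\ref{sec_LT}. The appendix contains the proof of Lemma~\ref{spread}, which is
purely local.

\section{Comparison with smooth functions}\label{sec_comp}

All our barriers are of class $C^2$, so the following standard consequence of the
definition is enough.

\begin{lemma}\label{comp}
\begin{enumerate}[label=(\alph*)]
\item Let $Q\subset\RN\times(0,T)$ be bounded and open, and let $\Psi\in C^2(Q)$ be bounded
from below, with $P[\Psi]\geq0$. If $\limsup(v-\Psi)\leq0$ at every point of
$\partial Q\cap\{t<T\}$, then $v\leq\Psi$ in $Q$.
\item Let $s\geq0$ and let $\Psi\in C^2(\RN\times[s,+\infty))$ be bounded from above in
$\RN\times[s,T]$ for every $T>s$, with $P[\Psi]\leq0$. If $\Psi\leq v$ at $t=s$, then
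$\Psi\leq v$ for all $t\geq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(a)} Otherwise, for small $\delta>0$, the function $v-\Psi-\delta/(T-t)$ attains a
positive maximum at a point of $Q$. There $P[\Psi]+\delta/(T-t)^2\leq0$, which is absurd.

\emph{(b)} Let $\psi=-\sqrt{1+|x|^2}-C(1+t)$, with $C$ so large that $\psi\leq v$ at $t=s$
and $P[\psi]\leq-C+N+1-\inf g\leq0$. For $\delta\in(0,1)$, the function
$\Psi_\delta=(1-\delta)\Psi+\delta\psi$ satisfies $P[\Psi_\delta]\leq0$ by convexity. In
$\RN\times[s,T)$, the function $v-\Psi_\delta+\delta/(T-t)$ is positive at $t=s$ and tends
to $+\infty$ as $|x|\to+\infty$ or $t\to T$. If it took a negative value, it would have a
minimum point with $s<t<T$, where $P[\Psi_\delta]-\delta/(T-t)^2\geq0$, which is absurd.
Hence it is nonnegative, and we let $\delta\to0$.
\end{proof}

\section{Sub- and supersolutions}\label{sec_sub}

\subsection{The solution of the ergodic problem}

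It is known that $\phi$ is superlinear \cite{BQR,QR}. We need only the following weaker
fact.

\begin{lemma}\label{coercive}
The function $\phi$ is coercive.
\end{lemma}

\begin{proof}
Let $A>0$ and suppose that $\phi(x)\leq\inf\phi+A$. At a minimum point $y$ of
$\phi+A|\cdot-x|^2$ we have $|y-x|\leq1$, $|D\phi(y)|\leq2A$ and
$-\Delta\phi(y)\leq2NA$, so that $g(y)\leq2NA+(2A)^m$. Since $g$ is coercive, $y$, and
therefore $x$, lies in a bounded set depending only on $A$.
\end{proof}

After subtracting a constant from $\phi$, we may thus assume that
\[
K:=\{\phi\leq0\}\ \textrm{ is compact and nonempty, and }\ g\geq2\ \textrm{ outside }K .
\]
We also set $M=2\max_K(2-g)^+$.

\subsection{The two barriers}

The function $U$ in \eqref{UV} is defined everywhere, and $V$ is defined in
$\{\phi(x)<t\}$. Clearly
\begin{equation}\label{shape}
\min(\phi,t)-\log2\leq U\leq\min(\phi,t),\qquad V=\phi-\log(1-e^{\phi-t})\geq\phi .
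\end{equation}
Moreover, $V\to+\infty$ at every point where $\phi(x)=t$, and both $U(\cdot,t)$ and
$V(\cdot,t)$ converge to $\phi$ locally uniformly as $t\to+\infty$.

\begin{lemma}\label{barriers}
We have $P[U]\leq Me^{-t}$ everywhere. In $\{\phi(x)<t\}$, we have $P[V]\geq0$ if
$x\notin K$, and $P[V]\geq-Me^{-t}$ if $t\geq1$.
\end{lemma}

\begin{proof}
Let $W=-\log(e^{-\phi}\pm e^{-t})$ and $\theta=(1\pm e^{\phi-t})^{-1}$, so that
$0<\theta<1$ when $W=U$ and $\theta>1$ when $W=V$. We have $W_t=1-\theta$,
$DW=\theta D\phi$ and $D\theta=-\theta(1-\theta)D\phi$. Since
$-\Delta\phi=g-|D\phi|^m$, this gives
\[
\frac{P[W]}{1-\theta}=1-g+\theta|D\phi|^2-\frac{\theta-\theta^m}{1-\theta}\,|D\phi|^m .
\]
The last fraction is at least $\theta$ if $\theta<1$ and at least $\theta^{m-1}$ if
$\theta>1$, hence at least $\theta^{m/2}$ in both cases. Applying the inequality
$z-z^{m/2}\leq1$ to $z=\theta|D\phi|^2$, we obtain
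\[
\frac{P[W]}{1-\theta}\leq2-g .
\]
Outside $K$, it follows that $P[U]\leq0\leq P[V]$. On $K$ we have $2-g\leq M/2$ and
$|1-\theta|=\theta e^{\phi-t}\leq2e^{-t}$, because $\theta<1$ for $U$, and
$\theta\leq(1-e^{-1})^{-1}<2$ for $V$ when $t\geq1$.
\end{proof}

\section{Large-time behavior}\label{sec_LT}

The barrier $U$ provides a lower bound for $v$, and $V$ an upper bound.

\begin{lemma}\label{lower}
Let $s\geq0$ and $a,L\in\R$. If $v(\cdot,s)\geq a+\min(\phi,L)$ in $\RN$, then
\[
v(x,t)\geq a-Me^{-L}+U(x,t-s+L)\quad\textrm{for all }x\in\RN,\ t\geq s .
\]
In particular, there is a constant $C_0$ such that
\begin{equation}\label{tail}
v(x,t)\geq\min(\phi(x),t)-C_0\quad\textrm{for all }x\in\RN,\ t\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{shape} and Lemma~\ref{barriers}, we may apply Lemma~\ref{comp}\,(b) to
\[
\Psi=a-Me^{-L}+U(x,t-s+L)+Me^{-(t-s+L)} .
\]
For \eqref{tail}, take $s=L=0$ and $a=\inf u_0$, and use \eqref{shape} again.
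\end{proof}

\begin{lemma}\label{upper}
The number $\hat c:=\limsup_{t\to+\infty}\max_Kw(\cdot,t)$ is finite, and
\[
\limsup_{t\to+\infty}\,\max_{\overline B_R}w(\cdot,t)\leq\hat c\quad\textrm{for all }R>0 .
\]
\end{lemma}

\begin{proof}
By \eqref{tail}, $\hat c\geq-C_0$. Let $a=\max\{w(x,1):\phi(x)\leq1\}$, and consider
\[
\Psi=a+V+M(1-e^{-t})\quad\textrm{in }Q=\{\phi(x)<t,\ 1<t<T\}.
\]
Then $P[\Psi]\geq0$, $\Psi\geq a+\phi\geq v$ at $t=1$, and $\Psi$ blows up where
$\phi(x)=t$. By Lemma~\ref{comp}\,(a), $v\leq\Psi$ in $Q$ for every $T$. Hence
$\hat c\leq a+M$.

Now let $b>\hat c$, choose $s\geq0$ such that $w\leq b$ in $K\times[s,+\infty)$, and
consider
\[
\Psi=b+V(x,t-s)\quad\textrm{in }Q=\{0<\phi(x)<t-s,\ t<T\}.
\]
Here $x\notin K$, so $P[\Psi]\geq0$. Moreover $\Psi\geq b+\phi\geq v$ where $\phi(x)=0$,
and $\Psi$ blows up where $\phi(x)=t-s$. By Lemma~\ref{comp}\,(a),
$v(x,t)\leq b+V(x,t-s)$ whenever $0<\phi(x)<t-s$. The same inequality holds for $x\in K$
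and $t>s$, by the choice of $s$. We conclude by letting $t\to+\infty$, then $b\to\hat c$.
\end{proof}

The last lemma says that a gap between $w$ and an upper bound at a single point spreads to
a whole ball in unit time. It is proved in the appendix.

\begin{lemma}\label{spread}
For all $R\geq1$ and $\epsilon>0$, there is $\kappa>0$ with the following property. Let
$s\geq0$ and $a\in\R$. If $w\leq a$ in $\overline B_{4R}\times[s,s+1]$ and
$w(y,s)\leq a-\epsilon$ for some $y\in\overline B_R$, then $w(\cdot,s+1)\leq a-\kappa$ in
$\overline B_R$.
\end{lemma}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Lemma~\ref{upper}, only a lower bound is missing. Let $\epsilon>0$. Choose
$L\geq0$ such that $Me^{-L}\leq\epsilon$, and set $L'=L+\hat c+C_0\geq0$. Then choose
$R\geq1$ such that $K\subset B_R$ and $\phi\geq L'$ outside $B_R$, and let $\kappa$ be
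given by Lemma~\ref{spread}.

\emph{Step 1.} By Lemma~\ref{upper} and the definition of $\hat c$, there is a time
$s\geq L'$ such that
\[
w\leq\hat c+\frac\kappa2\quad\textrm{in }\overline B_{4R}\times[s,s+1],\qquad
\max_Kw(\cdot,s+1)>\hat c-\frac\kappa2 .
\]
For $a=\hat c+\kappa/2$, the first hypothesis of Lemma~\ref{spread} holds and its
conclusion fails. Therefore $w(\cdot,s)>\hat c-\epsilon$ everywhere in $\overline B_R$.

\emph{Step 2.} Outside $B_R$, \eqref{tail} gives $v(\cdot,s)\geq L'-C_0=\hat c+L$. Together
with Step 1, this shows that $v(\cdot,s)\geq\hat c-\epsilon+\min(\phi,L)$ in $\RN$. By
Lemma~\ref{lower},
\[
v(x,t)\geq\hat c-2\epsilon+U(x,t-s+L)\quad\textrm{for all }x\in\RN,\ t\geq s .
\]
As $t\to+\infty$, the right-hand side converges locally uniformly to
$\phi+\hat c-2\epsilon$. Since $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}
If $(\tilde\lambda,\tilde\phi)$ is another solution of \eqref{erg} with $\tilde\phi$
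bounded from below, Theorem~\ref{main} applied to $u=\tilde\lambda t+\tilde\phi$ shows that
$\tilde\lambda=\lambda$ and that $\tilde\phi-\phi$ is constant. For $m>2$, we thus recover
the uniqueness result \emph{\cite[Theorem 3.1]{BM}}.
\end{remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{spread}]
Replacing $v$ by $v(\cdot,s+\cdot)-a$, we assume that $s=a=0$. Let
$\Lambda=\max_{\overline B_{4R}}(|D\phi|+|g|)$. All the constants below depend only on
$N,m,R,\Lambda$ and $\epsilon$.

\emph{Step 1. From a point to a small ball.} Let $\sigma=\frac m{2m-2}$, which belongs to
$(0,1)$ because $m>2$, and define
\[
\Psi=\phi(y)-\epsilon+t^{-\sigma}|x-y|^2+C_1t^{1-\sigma},\qquad
C_1=\frac{2N+1+\Lambda}{1-\sigma}.
\]
Write $z=t^{-\sigma}|x-y|$. Since $(1-\sigma)\frac m{m-2}=\sigma$, Young's inequality gives
$t^{\sigma-1}z^2\leq z^m+t^{-\sigma}$. Hence, in $B_1(y)\times(0,1)$,
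\[
P[\Psi]=(1+\Lambda)t^{-\sigma}-\sigma t^{\sigma-1}z^2+(2z)^m-g
\geq\Lambda t^{-\sigma}-g\geq0 .
\]
Choose $\tau\in(0,1)$, and then $r\in(0,1)$, so small that
\[
\tau^{-\sigma}\geq\Lambda+\epsilon,\qquad
C_1\tau^{1-\sigma}+\tau^{-\sigma}r^2+\Lambda r\leq\frac\epsilon2 .
\]
We apply Lemma~\ref{comp}\,(a) in $Q=B_1(y)\times(0,\tau)$. Where $|x-y|=1$, we have
$v\leq\phi(x)\leq\phi(y)+\Lambda\leq\Psi$. At the points $(x,0)$ with $x\neq y$, $\Psi$
blows up. At $(y,0)$, we use $\Psi\geq\phi(y)-\epsilon\geq v(y,0)$ and the continuity of
$v$. Thus $v\leq\Psi$ in $Q$, and letting $t\to\tau$ we get
\begin{equation}\label{smallball}
w(\cdot,\tau)\leq-\frac\epsilon2\quad\textrm{in }\overline B_r(y).
\end{equation}

\emph{Step 2. From the small ball to $\overline B_R$.} With $k=(9R^2-r^2)/(1-\tau)$ and
$A>0$ to be chosen, let
\[
q=r^2+k(t-\tau)-|x-y|^2,\qquad h=\frac\epsilon2e^{-At}q^2,\qquad
Q=\{q>0,\ \tau<t<1\}.
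\]
In $Q$ we have $r^2-q\leq|x-y|^2\leq9R^2$, and in particular $x\in\overline B_{4R}$. By the
convexity of $p\mapsto|p|^m$,
\begin{align*}
P[\phi-h]&\geq-h_t+\Delta h-m\Lambda^{m-1}|Dh|\\
&=\frac\epsilon2e^{-At}\Big(Aq^2-\big(2k+4N+4m\Lambda^{m-1}|x-y|\big)q+8|x-y|^2\Big)\\
&\geq\frac\epsilon2e^{-At}\big(Aq^2-C_2q+8r^2\big),
\end{align*}
where $C_2=2k+4N+12Rm\Lambda^{m-1}+8$. This is nonnegative for $A=C_2^2/(32r^2)$. On the
boundary of $Q$, we have $v\leq\phi=\phi-h$ where $q=0$, and
$v\leq\phi-\epsilon/2\leq\phi-h$ where $t=\tau$, by \eqref{smallball}. Hence $w\leq-h$ in
$Q$, by Lemma~\ref{comp}\,(a). Finally, $q(x,1)\geq9R^2-4R^2\geq1$ for
$x\in\overline B_R$, so letting $t\to1$ gives the result with
$\kappa=\frac\epsilon2e^{-A}$.
\end{proof}

\end{document}
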